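\documentclass{amsart}
\usepackage{amssymb,amsthm}

\def\EE{\mathbb{E}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\Pt{\mathrm{Pt}}
\def\Eq{\mathrm{Eq}}
\def\onto{\twoheadrightarrow}

\theoremstyle{plain}
\newtheorem{dfn}[subsection]{Definition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lma}[subsection]{Lemma}
\newtheorem{prp}[subsection]{Proposition}

\begin{document}

\title{Separated split epimorphisms and partial protomodularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With any fibrational class $\Sigma$ of split epimorphisms we associate a point-congruous class of \emph{separated} ones. In a $\Sigma$-protomodular category, base-change reflects the isomorphisms with domain in $\Sigma$ and separated codomain. This extends Bourn's theorem beyond point-congruous classes, and gives every Barr exact category a canonical exact protomodular core. For monoids, we show that neither the Schreier class nor the core of groups is maximal, and that there is no largest core. We also answer a question of Clementino and Ruivo.
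\end{abstract}

\maketitle

\section*{Introduction}

A finitely complete category is protomodular when the base-change functors of its fibration of points are conservative \cite{B91}; in a pointed category this is the split short five lemma. The categories $Gp$ of groups and $Rg$ of rings have this property. The categories $Mon$ of monoids and $SRg$ of semi-rings have it only for some of their split epimorphisms, the usual choice being the Schreier ones \cite{BMMS}.

Extending the pointed case \cite{BMMS,BMMS2}, Bourn \cite{B} called a category $\Sigma$-protomodular when the members of a pullback stable class $\Sigma$ of split epimorphisms are strongly split. By Theorem 8.6 of \cite{B}, such a category is $\Sigma$-Mal'tsev, and base-change is conservative on $\Sigma$ provided that $\Sigma$ is \emph{point-congruous}, that is, closed under finite limits. Under the same proviso the $\Sigma$-special objects form a protomodular category, the \emph{core}. It inherits Barr exactness under a further condition on $\Sigma$ \cite{BM}.

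The proviso cannot simply be erased: Faul \cite{F} showed that the split short five lemma fails for weakly Schreier extensions of monoids. Without it, one has the epimorphic half of the lemma \cite{MM}, and the particular case of preordered groups \cite{CR}. Two other approaches dispense with $\Sigma$. The protomodular objects of Montoli, Rodelo and Van der Linden \cite{MRV} form a protomodular category if they are closed under finite limits, while Clementino and Rodelo \cite{CRo} ask for conservativeness on a prescribed class of morphisms.

Our first aim is a form of Bourn's theorem valid for every fibrational class $\Sigma$. We construct a class $\Sigma^s$ of \emph{separated} split epimorphisms, which is always point-congruous and equals $\Sigma$ exactly when $\Sigma$ is point-congruous. Theorem \ref{main} says that \emph{the split short five lemma only needs the codomain to be separated}. For weakly Schreier extensions of monoids and of semi-rings this is best possible: the separated ones are the Schreier ones, and they are characterized by the conclusion of the theorem (Theorem \ref{sharp}). The construction is also compatible with quotients, so that \emph{every Barr exact category has a canonical Barr exact protomodular core}, with no closure hypothesis to be checked. This core is $Gp$ for monoids and $Rg$ for semi-rings (Theorem \ref{canon}).

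The construction is a non-additive version of the one by which Ingalls and Thomas \cite{IT} obtain an abelian subcategory from a torsion class; see also \cite{MS}. Theorem \ref{exact} is modelled on their Proposition 2.12.

One would like best to have a largest point-congruous class, or at least a largest core, and one might expect $Gp$ to be that core in $Mon$. We disprove this. \emph{The Schreier class is not maximal, the core $Gp$ is not maximal, and the abelian lattice-ordered groups form another core of $Mon$, which lies in no common core with $Gp$}. Finally, we solve the open problem of \cite[Section 4]{CR}: stably strong points of preordered groups are not closed under equalizers. The same example shows a limit of our results: in an arbitrary category, separatedness is not necessary for the five lemma.

\medskip
\noindent The plan is as follows.

\noindent Section 1 fixes the terminology and recalls what we use from \cite{B}. Section 2 introduces separated split epimorphisms and proves the main theorem. Section 3 gives converses for monoids and semi-rings. Section 4 treats regular and exact categories. Section 5 deals with maximality, and Section 6 with preordered groups.

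\section{Classes of split epimorphisms}

All categories are finitely complete. A \emph{point} over $Y$ in $\EE$ is a split epimorphism with a chosen section $(f,s):X\rightleftarrows Y$; we often just write $X$. The points over $Y$ form the fibre $\Pt_Y(\EE)$ of the category $\Pt(\EE)$ of all points. The product in this fibre is $A\times_YX$, and each $y:Y'\to Y$ induces a left exact base-change functor $y^*$. A \emph{subpoint} of $X$ is a subobject containing $s$. We write $R[h]$ for the kernel relation of $h$ and $\Eq(u,v)$ for the equalizer of $u$ and $v$.

A class $\Sigma$ of points is \emph{fibrational} when it contains the isomorphisms and is stable under pullback; $\Sigma_Y$ is the full subcategory of its members over $Y$. It is \emph{point-congruous} when it is moreover closed under finite limits in $\Pt(\EE)$. Such a limit is computed by pulling back to the limit of the bases and then taking the limit in that fibre. So a fibrational class is point-congruous if and only if each $\Sigma_Y$ is closed under binary products and equalizers.

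A point $X$ over $Y$ is \emph{strongly split} when a subpoint $W$ such that $y^*W=y^*X$ for some $y:Y'\to Y$ is necessarily $X$ itself. It is \emph{stably strong} when all its pullbacks are strongly split. Given a fibrational class $\Sigma$, the category $\EE$ is \emph{$\Sigma$-protomodular} when all members of $\Sigma$ are strongly split. It is \emph{$\Sigma$-Mal'tsev} when, for $X\in\Sigma_Y$ and $Z\in\Pt_Y(\EE)$, no proper subobject of $Z\times_YX$ contains the canonical copies of both $Z$ and $X$.

A morphism $f:X\to Y$ is \emph{$\Sigma$-special} when the point $R[f]\rightleftarrows X$ given by the first projection and the diagonal is in $\Sigma$. Such morphisms are stable under pullback. They form a full subcategory $\Sigma l_Y(\EE)$ of $\EE/Y$, and $\Sigma l_1(\EE)$ is the \emph{core} of $\Sigma$.

\begin{thm}[{\cite[6.3--6.7, 8.6, 8.10]{B}}]\label{bourn}
Let $\Sigma$ be a fibrational class.\\
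1) If $\EE$ is $\Sigma$-protomodular, it is $\Sigma$-Mal'tsev.\\
2) If $\Sigma$ is point-congruous and $\EE$ is $\Sigma$-Mal'tsev, then $\Sigma l_Y(\EE)$ is a Mal'tsev category closed under finite limits in $\EE/Y$, and its split epimorphisms belong to $\Sigma$.\\
3) If $\Sigma$ is point-congruous and $\EE$ is $\Sigma$-protomodular, then each $y^*:\Sigma_Y\to\Sigma_{Y'}$ is conservative and each $\Sigma l_Y(\EE)$ is protomodular.
\end{thm}

Let $\Sigma^\times$ be the class of finite products, taken in the fibres, of members of a fibrational class $\Sigma$. It is fibrational since base-change preserves products.

\begin{lma}\label{prod}
If $\EE$ is $\Sigma$-protomodular (resp. $\Sigma$-Mal'tsev), it is $\Sigma^\times$-protomodular (resp. $\Sigma^\times$-Mal'tsev).
\end{lma}
\proof
By induction, it suffices to treat $A\times_YB$ where $A$ has the required property and $B\in\Sigma_Y$.

Let $W$ be a subpoint of $A\times_YB$ with $y^*W=y^*(A\times_YB)$. It contains the canonical copy of $A$, since $A$ is strongly split. So it is a subpoint of $A\times_YB\rightleftarrows A$, and it becomes the whole after pulling back along $y^*A\to A$. This last point is a pullback of $B$, hence strongly split, and $W=A\times_YB$.

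In the Mal'tsev case, a subobject of $Z\times_YA\times_YB$ containing $Z$ and $A\times_YB$ contains $Z$ and $A$, hence $Z\times_YA$. As it also contains $B$, it is the whole.
\endproof

\section{Separated split epimorphisms}

\begin{dfn}
Let $\Sigma$ be a fibrational class. A point $X\in\Sigma^\times_Y$ is \emph{separated} (with respect to $\Sigma$) when, for every $y:Y'\to Y$, every $A\in\Sigma^\times_{Y'}$ and every pair $u,v:A\rightrightarrows y^*X$ in $\Pt_{Y'}(\EE)$, the point $\Eq(u,v)$ is in $\Sigma^\times$. We denote by $\Sigma^s$ the class of separated points.
\end{dfn}

\begin{thm}\label{main}
Let $\Sigma$ be any fibrational class in $\EE$.\\
1) The class $\Sigma^s$ is point-congruous, and $\Sigma^s=\Sigma$ if and only if $\Sigma$ is point-congruous.\\
2) Suppose that $\EE$ is $\Sigma$-protomodular. Let $h:A\to X$ be a morphism in $\Sigma^\times_Y$ with $X$ separated, and let $y:Y'\to Y$ be any morphism. If $y^*(h)$ is a monomorphism (resp. an isomorphism), so is $h$.\\
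3) If $\EE$ is $\Sigma$-Mal'tsev (resp. $\Sigma$-protomodular), each $\Sigma^sl_Y(\EE)$ is a Mal'tsev (resp. protomodular) category, closed under finite limits in $\EE/Y$.
\end{thm}
\proof
1) The class $\Sigma^s$ is stable under pullback by definition. It contains the isomorphisms, which are terminal in their fibres. The equalizer of a pair from $A\in\Sigma^\times$ to a product of two separated points is obtained by equalizing the first components, and then the restrictions of the second ones. Both steps stay in $\Sigma^\times$, so $\Sigma^s$ is closed under products.

Let $W$ be the equalizer of a pair $X\rightrightarrows X'$ in $\Sigma^s_Y$. It is in $\Sigma^\times$ since $X'$ is separated. A pair with codomain $y^*W$ has the same equalizer as its composite with the monomorphism $y^*W\to y^*X$. As $X$ is separated, so is $W$. Thus $\Sigma^s$ is point-congruous. If $\Sigma$ is point-congruous, then $\Sigma^\times=\Sigma$ and all its members are separated.

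2) We can now use the classical kernel relation argument. The point $R[h]$ over $Y$ is the equalizer of a pair $A\times_YA\rightrightarrows X$. So it is in $\Sigma^\times$, and it is strongly split by Lemma \ref{prod}. If $y^*(h)$ is a monomorphism, then $y^*$ inverts the diagonal $A\to R[h]$. This diagonal is therefore invertible, and $h$ is a monomorphism. If $y^*(h)$ is an isomorphism, the monomorphism $h$ is invertible because $X$ is strongly split.

3) By 1) and Lemma \ref{prod}, Theorem \ref{bourn} applies to $\Sigma^s$.
\endproof

\subsection{Examples}\label{exs}
In all the following cases $\Sigma^\times=\Sigma$.

\smallskip
\noindent\textbf{1)} Let $\theta$ be a term of a pointed variety such that $\theta(0,\dots,0,x)=x$. A point is \emph{$\theta$-weakly Schreier} \cite{MM} when each $x\in X$ is of the form $\theta(k_1,\dots,k_n,sf(x))$ with the $k_i$ in the kernel of $f$. These points form a fibrational class $\Sigma_\theta$, and the variety is $\Sigma_\theta$-protomodular.

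If the $k_i$ are always unique in $X$, then $X$ is separated. Indeed uniqueness is stable under pullback. If $u,v:A\rightrightarrows X$ agree on $\theta(k_1,\dots,k_n,s(y))$, it forces $u(k_i)=v(k_i)$, so that $\Eq(u,v)$ is in $\Sigma_\theta$ whenever $A$ is. On the other hand, for the term $\theta$ which characterizes a semi-abelian variety, all points are in $\Sigma_\theta$ although uniqueness may fail \cite{MM}; so all points are separated. Thus $\Sigma_\theta^s$ covers both the Schreier and the semi-abelian cases and, unlike $\Sigma_\theta$, always satisfies the split short five lemma.

\smallskip
\noindent\textbf{2)} For the puncturing split epimorphisms of quandles \cite{B}, the same uniqueness argument shows that the acupuncturing ones are separated.

\smallskip
\noindent\textbf{3)} In an abelian category, let $\Sigma$ consist of the points whose kernel lies in a torsion class $\mathcal T$. A point is separated exactly when its kernel lies in the subcategory $\mathfrak a(\mathcal T)$ of \cite{IT}.

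\section{Converses for monoids and semi-rings}

Semi-rings and rings are not required to have a multiplicative unit. We denote by $K$ the kernel of a point $(f,s):X\rightleftarrows Y$. In $Mon$, the point is \emph{weakly Schreier} (resp. \emph{Schreier}) when each map $K\to f^{-1}(y)$, $k\mapsto ks(y)$, is surjective (resp. bijective). In $SRg$ one uses $k\mapsto k+s(y)$.

We first reverse the first assertion of Theorem \ref{bourn}. The corresponding fact for objects, rather than points, is due to \cite{MRV}. The monoid extensions in condition c) were introduced in \cite{MM}.

\begin{prp}\label{conv}
For a fibrational class $\Sigma$ in $Mon$ (resp. $SRg$), the following conditions are equivalent:\\
a) the category is $\Sigma$-protomodular;\\
b) the category is $\Sigma$-Mal'tsev;\\
c) in each member of $\Sigma$, we have $f^{-1}(y)=Ks(y)K$ (resp. $K+s(y)$) for all $y$.
\end{prp}
\proof
Only b) $\Rightarrow$ c) needs a proof. Let $x\in X$. After pulling back, we may suppose that $Y$ is free on one generator $w=f(x)$. Let $Z$ be free on $z$ and $w$. We make it a point over $Y$ by sending both generators to $w$, the section being the inclusion. By b), the element $(z,x)$ of $Z\times_YX$ is generated by the canonical copies of $Z$ and $X$. The only generator with first component $z$ is $(z,s(w))$.

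In $Mon$, write $(z,x)$ as a product of generators. One factor has first component $z$. The others have first component $1$, hence second component in $K$. So $x\in Ks(w)K$.

In $SRg$, the elements of $Z$ are the non-commutative polynomials over $\NN$ without constant term. Write $(z,x)$ as a sum of non-empty products of generators. One summand has first component $z$, and it has a single factor for degree reasons. The others have first component $0$. So $x\in K+s(w)$.
\endproof

\begin{thm}\label{sharp}
Let $\Sigma$ be the class of weakly Schreier points in $Mon$ or in $SRg$. For $X\in\Sigma_Y$, the following conditions are equivalent:\\
a) $X$ is a Schreier point;\\
b) $X$ is separated;\\
c) for every $y:Y'\to Y$ and every Schreier point $S$ over $Y'$, any morphism $h:A\to y^*X\times_{Y'}S$ in $\Sigma_{Y'}$ which is injective on kernels is injective.
\end{thm}
\proof
The implication a) $\Rightarrow$ b) is a case of the first example in \ref{exs}. It shows that $S$ is separated, so b) $\Rightarrow$ c) follows from Theorem \ref{main}. Assume c).

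In $SRg$, let $K\rtimes Y$ be the additive monoid $K\times Y$ with the multiplication
$$(k,y)(k',y')=(kk'+ks(y')+s(y)k',\,yy').$$
It is a Schreier point over $Y$, and $(k,y)\mapsto k+s(y)$ is a surjective morphism to $X$ which is bijective on kernels. By c), with $S$ trivial, it is an isomorphism.

In $Mon$, such a semi-direct product need not exist. After pulling back along the morphisms $\NN\to Y$, we may suppose that $Y=\NN$, and it suffices to show that $k\mapsto kt$ is injective on $K$, where $t=s(1)$. Let $S$ be $\NN\times\NN$ with the product
$$(m,n)(m',n')=(m+2^nm',\,n+n').$$
The second projection and the section $n\mapsto(0,n)$ make it a Schreier point. The only way to write $\omega=(1,1)$ as a product of two or more non-neutral elements of $S$ is $\omega=(1,0)(0,1)$. Consider the subpoint
$$A'=\{(x,(m,n))\in X\times_\NN S\;:\;x=t^n\text{ if }m=0\}.$$
It has exactly one element above $(0,0)$ and one above $(0,1)$. Let $A$ be the set obtained from $A'$ by replacing the elements above $\omega$ with new symbols $\hat k$, for $k\in K$. Define $h:A\to A'$ by $h(\hat k)=(kt,\omega)$, and as the identity elsewhere.

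We define a product on $A$ by keeping the same neutral element and setting
$$(k,(1,0))\cdot(t,(0,1))=\hat k.$$
For any other pair $a,a'$ of non-neutral elements, $h(a)h(a')$ does not lie above $\omega$, and we take it as $aa'$. Then $h$ preserves products. The two bracketings of a product of three non-neutral elements have the same image under $h$. This image does not lie above $\omega$, so they are equal. Hence $A$ is a monoid.

With the section $n\mapsto(t^n,(0,n))$, it is a point over $\NN$. It is weakly Schreier: for $m\geq1$, each element above $(m,n)$ is a product $(k,(m,0))\cdot(t^n,(0,n))$. Since $h$ is injective on the kernel, c) says that $h$ is injective. So $kt=k't$ implies $k=k'$.
\endproof

In $SRg$, Proposition \ref{conv} identifies the weakly Schreier points with the stably strong ones. So \emph{the Schreier points of semi-rings are the separated members of the class of stably strong points}. This description uses finite limits only, whereas the intrinsic description in \cite{MRV2} involves a chosen imaginary splitting.

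\section{Regular and exact categories}

In this section $\EE$ is regular. A \emph{quotient} of a point is the codomain of a levelwise regular epimorphism in $\Pt(\EE)$ out of it. We shall use that quotients of stably strong points are stably strong \cite[Section 2]{MRV}. First, Theorem \ref{main} strengthens the conclusion of Bourn's theorem even for a point-congruous class.

\begin{prp}
Let $\Gamma$ be point-congruous, and let $\Sigma$ be the class of quotients of members of $\Gamma$. Then $\Sigma$ is fibrational, and $\Sigma^s$ is the largest point-congruous class between $\Gamma$ and $\Sigma$. If $\EE$ is $\Gamma$-protomodular, base-change reflects the monomorphisms and the isomorphisms with domain in $\Sigma$ and codomain in $\Gamma$.
\end{prp}
\proof
Regular epimorphisms are stable under pullback and composition, so $\Sigma$ is fibrational and $\Sigma^\times=\Sigma$. Take $u,v:A\rightrightarrows X$ with $X\in\Gamma_Y$, and a quotient map $G\onto A$ above $p:Y_1\onto Y$ with $G\in\Gamma$. The inverse image of $\Eq(u,v)$ in $G$ is the equalizer of a pair $G\rightrightarrows p^*X$, so it is in $\Gamma$. Its quotient $\Eq(u,v)$ is thus in $\Sigma$. Hence $\Gamma\subset\Sigma^s$. The same argument applies to any point-congruous class between $\Gamma$ and $\Sigma$. The last assertion follows from Theorem \ref{main}.
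\endproof

\begin{dfn}
A fibrational class $\Sigma$ is \emph{saturated} when:\\
1) $\Sigma^\times=\Sigma$ and $\Sigma$ is closed under quotients;\\
2) if a morphism $p:B\to A$ of $\Pt_Y(\EE)$ is a $\Sigma$-special regular epimorphism of $\EE$ and $A$ is in $\Sigma$, then $B$ is in $\Sigma$.
\end{dfn}

\begin{lma}\label{sat}
The class of stably strong points is saturated.
\end{lma}
\proof
By Lemma \ref{prod} and the fact recalled above, only condition 2) remains. Its hypotheses are stable under base-change, so it suffices to show that $B$ is strongly split. Let $W\subset B$ be a subpoint with $y^*W=y^*B$. The image of $W$ in $A$ becomes the whole under $y^*$. Since $A$ is strongly split, $W\to A$ is a regular epimorphism.

The point $W\times_AB\rightleftarrows W$ is a pullback of $R[p]\rightleftarrows B$, so it is strongly split. Its subpoint $W\times_AW$ becomes the whole after pulling back along $y^*W\to W$. Hence $W\times_AW=W\times_AB$. This means that the regular epimorphism $W\times_AB\to B$ factors through $W$, and so $W=B$.
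\endproof

\begin{thm}\label{exact}
Let $\Sigma$ be saturated and let $\EE$ be a regular (resp. Barr exact) $\Sigma$-Mal'tsev category. Then each $\Sigma^sl_Y(\EE)$ is regular (resp. Barr exact), its finite limits and regular epimorphisms being those of $\EE/Y$.
\end{thm}
\proof
First, a point $C$ over $Z$ is separated as soon as $p^*C$ is so for some regular epimorphism $p:Z'\onto Z$. Indeed $C$ is a quotient of $p^*C$. Moreover, an equalizer to be tested over $Z_1\to Z$ is a quotient of its pullback to $Z_1\times_ZZ'$, which is in $\Sigma$.

Now let $q:X\onto X'$ be a regular epimorphism over $Y$ such that $X$ and $R[q]$ are in $\Sigma^sl_Y(\EE)$. We claim that $X'$ is in $\Sigma^sl_Y(\EE)$. The split epimorphism $R[q]\rightleftarrows X$ is in $\Sigma^s$ by Theorem \ref{bourn}, so $q$ is $\Sigma$-special. Consider the points over $X$
$$C=X\times_YX,\qquad C'=X\times_YX',\qquad C''=X\times_YR[q],$$
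whose sections are induced by $1_X$, by $q$ and by the diagonal. The points $C$ and $C''$ are separated, since $X\to Y$ and $R[q]\to Y$ are $\Sigma^s$-special. The morphism $r=1\times q:C\to C'$ is a $\Sigma$-special regular epimorphism with kernel relation $C''$.

Let us show that $C'$ is separated. It is in $\Sigma$ as a quotient of $C$. All these data are stable under base-change, so it is enough to consider $u,v:A\rightrightarrows C'$ with $A\in\Sigma_X$. Let $B\onto A$ be the pullback of $r\times r:C\times_XC\to C'\times_XC'$ along $(u,v)$. It is a composite of two pullbacks of $r$, so $B$ is in $\Sigma$ by saturation. The inverse image of $\Eq(u,v)$ in $B$ is the inverse image of $C''$ along $B\to C\times_XC$. It is therefore the equalizer of a pair $B\times_XC''\rightrightarrows C\times_XC$, and it is in $\Sigma$ because $C\times_XC$ is separated. Its quotient $\Eq(u,v)$ is in $\Sigma$ as well.

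Since $C'$ is the pullback of $X'\times_YX'\rightleftarrows X'$ along $q$, the claim follows from the first paragraph. So the full subcategory $\Sigma^sl_Y(\EE)$, which is closed under finite limits, contains the quotient of each of its equivalence relations which is effective in $\EE$. Both assertions follow.
\endproof

\subsection{A canonical core}
An object is \emph{protomodular} when all points over it are stably strong. By \cite{MRV}, these objects are the groups in $Mon$ and the rings in $SRg$. Saturated classes are closed under intersection. Let $\Pi$ be the smallest one containing all points over protomodular objects.

\begin{thm}\label{canon}
For every regular (resp. Barr exact) category $\EE$, the class $\Pi^s$ is point-congruous, $\EE$ is $\Pi^s$-protomodular, and each $\Pi^sl_Y(\EE)$ is a regular (resp. Barr exact) protomodular category. The core of $\Pi^s$ is $\EE$ when $\EE$ is protomodular, $Gp$ when $\EE=Mon$, and $Rg$ when $\EE=SRg$.
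\end{thm}
\proof
By Lemma \ref{sat}, $\EE$ is $\Pi$-protomodular. The first assertion follows from Theorems \ref{main} and \ref{exact}. When $\EE$ is protomodular, $\Pi$ and $\Pi^s$ contain all points.

\emph{Monoids.} Let $\mathcal W$ be the class of points with $f^{-1}(y)=Ks(y)=s(y)K$ for all $y$. It is fibrational, closed under products and quotients, and contains the points over groups. Let $p:B\to A$ be a $\mathcal W$-special surjection of points over $Y$, with $A\in\mathcal W$. For $b\in B$ above $y$, there is a $k$ in the kernel of $B$ such that $p(b)=p(ks(y))$. Since $p$ is special, $b=lks(y)$ with $p(l)=1$. With the symmetric argument, this gives $B\in\mathcal W$. So $\mathcal W$ is saturated and $\Pi\subset\mathcal W$.

Conversely let $X\in\mathcal W_Y$. Let $F$ and $\Phi$ be the free monoid and the free group on symbols $[y]$, for $y\in Y$. Let $T$ be the set of maps $\tau:\Phi\to K$ such that
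$$s(y)\,\tau(w)=\tau([y]w)\,s(y)\qquad(y\in Y,\ w\in\Phi).$$
The Cayley graph of $\Phi$ is a tree and $Ks(y)=s(y)K$, so $\tau(1)$ can be prescribed arbitrarily. The group $\Phi$ acts on $T$ by $(g\tau)(w)=\tau(wg)$, hence on the free monoid $T^*$. The assignments $\tau\mapsto\tau(1)$ and $[y]\mapsto s(y)$ make $X$ a quotient of the point $T^*\rtimes F$ over $F$. This point is a pullback of $T^*\rtimes\Phi$ over $\Phi$. Hence $\Pi=\mathcal W$.

For a group $G$, the point $G\times G\rightleftarrows G$ has unique decompositions on both sides, so it is separated by the argument of \ref{exs}. Conversely, if $X\times X\rightleftarrows X$ is in $\mathcal W$, each $(a,1)$ can be written $(1,k)(a,a)$, and $X$ is a group.

\emph{Semi-rings.} Now let $\mathcal W$ be the class of weakly Schreier points in which all elements $s(y)k$ and $ks(y)$ have additive inverses. It is fibrational, closed under products, and contains the points over rings. It is closed under quotients, since a quotient map out of a weakly Schreier point is surjective on kernels. For a special surjection $p:B\to A$ as above, $B$ is weakly Schreier by the same argument. Moreover $p(b)+p(c)=0$ implies $l+b+c=0$ for some $l$, so $p$ reflects additive invertibility. Thus $\mathcal W$ is saturated and $\Pi\subset\mathcal W$.

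For $X\in\mathcal W_Y$, the maps $y\mapsto s(y)k$ and $y\mapsto ks(y)$ extend additively to the ring of differences $\bar Y$ of $Y$. The associativity and distributivity identities persist by additivity, giving a semi-ring $K\rtimes\bar Y$. The point $X$ is a quotient of its pullback $K\rtimes Y$. Hence $\Pi=\mathcal W$.

For a ring $R$, the point $R\times R\rightleftarrows R$ is Schreier. The equalizers to be tested are therefore weakly Schreier. They are in $\mathcal W$ because homomorphisms preserve additive inverses. So $R$ is in the core. The converse is proved as for monoids.
\endproof

\section{Maximality of classes and of cores}

Let us call a class $\Sigma$ in $Mon$ \emph{admissible} when it is point-congruous and $Mon$ is $\Sigma$-protomodular. By Proposition \ref{conv}, asking that $Mon$ be $\Sigma$-Mal'tsev gives the same classes.

\subsection{Enlarging the Schreier class}
Consider a system of monoid equations in two letters $x,t$ and a set of unknowns. Suppose that, in each equation, the total number of occurrences of $x$ and $t$ is the same on both sides. Suppose also that one equation reads $x=wtw'$, where $w,w'$ are words in the unknowns.

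\begin{lma}\label{system}
The points such that, for each $x\in X$ and for $t=sf(x)$, the system has exactly one solution in $K$ form an admissible class.
\end{lma}
\proof
The condition on occurrences says that the equations hold automatically in the base. So the class contains the isomorphisms and, as pulling back does not change $K$, it is stable under pullback. It is clearly closed under products. A morphism $u$ between two members carries the solution for $x$ to the solution for $u(x)$. So, if $u(x)=v(x)$, the solution for $x$ lies in $\Eq(u,v)$, and the class is closed under equalizers. Its members are strongly split because $x=wtw'$.
\endproof

\begin{prp}
There is an admissible class which strictly contains the class of Schreier points.
\end{prp}
\proof
Take the system
$$x=k_0tl,\qquad lt=t,\qquad tk_i=k_{i+1}t\quad(i\geq0).$$
In a Schreier point it forces $l=1$, and then $k_0,k_1,\dots$ exist and are unique.

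Now let $X$ be the monoid of self-maps of a two-element set, composed from left to right. Let $f:X\to(\{1,0\},\cdot)$ send the bijections to $1$ and the constants to $0$, and let $s(0)$ be one of the constants. Then $Ks(0)=\{s(0)\}$, so this point is not even weakly Schreier. For $x\in K$, the unique solution is $l=1$, $k_i=x$. For a constant $x$, the equations $tk_i=k_{i+1}t=t$ force $k_i=1$, the equation $lt=t$ always holds, and exactly one $l$ satisfies $x=tl$. So the point belongs to the class.
\endproof

\subsection{Enlarging the core of groups}
Let $M$ be the monoid with generators $a_i,b_i$, for $i\in\ZZ/4$, and relations
$$a_ib_i=a_i,\qquad a_ib_{i+1}=b_{i+1},\qquad a_ib_{i+2}=a_ib_{i+3}=1.$$
Read from left to right, these rules shorten words and do not overlap. So each element has a unique normal form $vu$, with $v$ a word in the $b_i$ and $u$ a word in the $a_i$. A product $uv$ is reduced by deleting letters at the junction, and ends as a prefix of $u$ or a suffix of $v$. For $n\geq1$ and $r\in\ZZ/4$, the assignments $a_i\mapsto a_{i+r}^n$, $b_i\mapsto b_{i+r}^n$ define an injective endomorphism $e_{n,r}$ of $M$.

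\begin{lma}\label{M}
1) We have $MxM=M$ for all $x\in M$. The only invertible element of $M$ is $1$, and every morphism from $M$ to a group is trivial.\\
2) Every non-trivial endomorphism of $M$ is some $e_{n,r}$, and only $1$ commutes with all of $e_{n,r}(M)$.\\
3) The equalizer of two distinct maps $e_{n,r}$, $e_{n',r'}$ is trivial, and the pullback of any two such maps is isomorphic to $M$.
\end{lma}
\proof
1) Each $b_i$ is left invertible and each $a_i$ is right invertible, so $1\in MvuM$. By the normal forms, $xx'=1$ implies that $x$ is a word in the $a_i$ and $x'$ a word in the $b_i$; so $1$ is the only unit. In a group, the first two relations kill all the generators.

2) Let $u_i,v_i$ be the images of $a_i,b_i$ under an endomorphism. By the last relations, the $u_i$ are words in the $a_j$ and the $v_i$ are words in the $b_j$. These relations link the eight generators in a single cycle, so if one image is empty, all are.

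Suppose that none is empty, and let $a_{\rho(i)}$ be the last letter of $u_i$. In $u_iv_i=u_i$ this letter must absorb every letter of $v_i$, so $v_i$ is a power of $b_{\rho(i)}$. In $u_iv_{i+1}=v_{i+1}$ the first letter of $v_{i+1}$ must absorb every letter of $u_i$, so $u_i$ is a power of $a_{\rho(i+1)-1}$. Hence $\rho(i)=i+r$ for some $r$. The last relations then force all eight exponents to be equal.

If $u$ is not empty, the normal form of $a_i^nvu$ ends with the last letter of $u$, while that of $vua_i^n$ ends with $a_i$. So $vu$ does not commute with all the $a_i^n$. Symmetrically, if $v$ is not empty, it does not commute with all the $b_i^n$.

3) For $x\neq1$, the length and the first letter of $e_{n,r}(x)$ determine $n$ and $r$. The image of $e_{n,r}$ consists of the normal forms in which every maximal run of one letter has length divisible by $n$. The pullback is the intersection of two such images, which is the image of $e_{\mathrm{lcm}(n,n'),0}$.
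\endproof

\begin{thm}
There is an admissible class whose core consists of the monoids isomorphic to $G\times M^m$, with $G$ a group and $m\geq0$. In particular, $Gp$ is not a maximal protomodular core of $Mon$.
\end{thm}
\proof
The Schreier points whose kernel is a group form an admissible class $\mathcal G$. Let $\mathcal M$ consist, up to isomorphism, of the projections $P=Y\times M^m\to Y$ with an arbitrary section $y\mapsto(y,g(y))$. This class is fibrational, and its members are strongly split since $MxM=M$ for all $x$. Let $\Sigma$ be the class of products $H\times_YP$ with $H\in\mathcal G$ and $P\in\mathcal M$. It is fibrational and closed under products, and $Mon$ is $\Sigma$-protomodular by Lemma \ref{prod}. It remains to treat equalizers.

As a monoid, $H\times_YP$ is $H\times M^m$. A morphism of points from it to $H'\in\mathcal G_Y$ sends $M^m$ to a group, so it factors through $H$.

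A morphism of points from it to $Y\times M$, with section given by $g'$, is a homomorphism $u:H\times M^m\to M$ such that $u(s(y),g(y))=g'(y)$. If $u$ is non-trivial on the $i$-th factor $M$, Lemma \ref{M} shows that it is trivial on $H$ and on the other factors. Then $u(h,x)=e(x_i)$ for some $e=e_{n,r}$. Otherwise $u$ is trivial on $M^m$. It is also trivial on the kernel of $H$, since $M$ has no non-trivial unit. Then $u(h,x)=g'(y)$ for $h$ above $y$. In both cases $u$ factors through $P$.

So every morphism $H\times_YP\to H'\times_YP'$ is a product of morphisms $H\to H'$ and $P\to P'$, and it suffices to show that $\mathcal M_Y$ is closed under equalizers. Proceeding one coordinate at a time, we may suppose that $P'=Y\times M$. For two distinct morphisms, the equalizer is then defined by an equation of one of the following forms:
$$e(x_i)=g'(y),\qquad e(x_i)=e'(x_i)\ \ (e\neq e'),\qquad e(x_i)=e'(x_j)\ \ (i\neq j).$$
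In the first case $g'=eg_i$, so the equation says that $x_i=g_i(y)$. In the second it says that $x_i=1$. In the third it defines a copy of $M$ in $M^2$. Each time the equalizer is isomorphic over $Y$ to $Y\times M^{m-1}$. Hence $\Sigma$ is admissible.

An object $X$ of the core is the kernel of $X\times X\rightleftarrows X$, so it has the stated form. Conversely the core contains the groups and $M$, and it is closed under products.
\endproof

\subsection{Lattice-ordered groups as a core}
Let $G$ be an abelian lattice-ordered group with positive cone $G^+$, and write $g^+=g\vee0$. Following Clifford \cite{Cl}, let $B(G)$ be the monoid $G^+\times G^+$ with
$$(i,j)(m,n)=(i+(m-j)^+,\ n+(j-m)^+).$$
This is the composition of partial maps, $(i,j)$ being the translation from $j+G^+$ onto $i+G^+$. The monoid $B(\ZZ)$ is the bicyclic monoid.

\begin{thm}
The functor $B$ is an equivalence from the category of abelian lattice-ordered groups to the core of an admissible class. No admissible class has both $\ZZ$ and $B(\ZZ)$ in its core. So $Mon$ has neither a largest admissible class nor a largest core of such a class.
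\end{thm}
\proof
Put $q^i=(i,0)$ and $p^j=(0,j)$, so that $(i,j)=q^ip^j$. The pairs with product $1$ are exactly the pairs $(p^i,q^i)$. A monoid morphism $B(G)\to B(G')$ therefore sends $p^i,q^i$ to $p^{\phi(i)},q^{\phi(i)}$ for some map $\phi$ between the positive cones. This map is additive since $p^ip^j=p^{i+j}$, and preserves joins since $(i,i)(j,j)=(i\vee j,i\vee j)$. It extends uniquely to a morphism $G\to G'$. So $B$ is fully faithful. As it preserves finite limits, its essential image is closed under them.

Consider the following system in the unknowns $a,a',b,b',c,c',d,d'$:
$$a'a=b'b=c'c=d'd=1,\qquad ab'=b'a,\qquad cd'=d'c,$$
$$bb't=t=tcc',\qquad x=ab'tcd'.$$
Let $\Sigma$ consist of those points of the class given by Lemma \ref{system} whose kernel is isomorphic to some $B(G)$. It is admissible, and its core lies in the essential image of $B$.

To see that $B(G)$ is in the core, we must show that the system has a unique solution in $B(G)$ for any $t=(i,j)$ and $x=(m,n)$. The first equations say that $a,b,c,d$ are $q^\alpha,q^\beta,q^\gamma,q^\delta$ and that $a',b',c',d'$ are $p^\alpha,p^\beta,p^\gamma,p^\delta$. The commutations say that $\alpha\wedge\beta=0=\gamma\wedge\delta$. The next equations say that $\beta\leq i$ and $\gamma\leq j$. The last one then reads $\alpha-\beta=m-i$ and $\delta-\gamma=n-j$. The only possibility is
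$$\alpha=(m-i)^+,\quad\beta=(i-m)^+,\quad\gamma=(j-n)^+,\quad\delta=(n-j)^+,$$
and it does satisfy $\beta\leq i$ and $\gamma\leq j$.

Finally, the core of an admissible class is closed under finite limits. If it contains $B(\ZZ)$ and $\ZZ$, it contains the kernel $L=\{(i,i)\}$ of the morphism $(i,j)\mapsto j-i$. Proposition \ref{conv}, applied to $L\times L\rightleftarrows L$, gives $1\in LxL$ for all $x\in L$. This is false, since $L\simeq(\NN,\max)$.
\endproof

\section{Preordered groups}

Let $OrdGrp$ be the category of preordered groups and monotone homomorphisms. Clementino and Ruivo \cite[Section 4]{CR} proved that a point in it is strongly split if and only if its positive cone is generated, under products and conjugation, by the positive elements of the kernel and the images under $s$ of those of the base. They showed that base-change is conservative on stably strong points, and asked whether these points are closed under equalizers. We answer with a variant of the example in their Proposition 4.3.

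\begin{prp}
The stably strong points of $OrdGrp$ are not closed under equalizers.
\end{prp}
\proof
Give $\ZZ$ its usual order and put $D=\ZZ[1/2]$. For a $D$-module $V$, let $X_V=V\rtimes\ZZ$, where $n$ acts by $2^n$, with positive cone $\{(0,0)\}\cup\{(v,n):n\geq1\}$. It is a point over $\ZZ$, functorial in $V$.

Suppose that $V$ is divisible, and pull $X_V$ back along $g:Y\to\ZZ$. Let $(v,y)$ be a positive element. If $g(y)=0$, then $v=0$. If $g(y)=n\geq1$, choose $w$ with $(1-2^n)w=v$; then $(v,y)$ is the conjugate of $(0,y)$ by $w$. So $X_V$ is stably strong. This applies to $\QQ$ and to $\QQ/D$.

The equalizer of the two morphisms $X_\QQ\rightrightarrows X_{\QQ/D}$ induced by the projection and by the zero map is $X_D$. Pull it back along $2:\ZZ\to\ZZ$, so that the generator acts by $4$. In the cone generated by the section, the elements above $1$ are the conjugates $(-3w,1)$ of $(0,1)$, with $w\in D$. The positive element $(1,1)$ is not among them. So $X_D$ is not stably strong.
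\endproof

Thus protomodularity with respect to a class in the sense of \cite{CR}, which asks directly for conservative base-change, is strictly weaker than the point-congruous notion of \cite{BMMS2}. Here the class is not even contained in a point-congruous class of strongly split points. The point $X_{\QQ/D}$ is not separated, although the split short five lemma holds for all morphisms into it from stably strong points.

\noindent Keywords: Mal'tsev and protomodular categories, fibration of points, split short five lemma, Schreier split epimorphism, protomodular core.

\smallskip
\noindent Mathematics Subject Classification: 18E13, 18E08, 20M50, 16Y60, 06F15.

\end{document}
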